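\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\title{A short proof of blowup for a transport equation with nonlocal drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Silvestre and Vicol \cite{SV} gave four proofs of finite time blowup for the C\'ordoba--C\'ordoba--Fontelos equation
\[
\partial_t \theta + u\, \partial_x \theta = 0, \qquad u = H\theta,
\]
where $H$ is the Hilbert transform. We obtain the conclusions of all four, including the $L^1$ to $L^\infty$ decay estimate, from one elementary differential inequality: the mass of $\theta$ above a level rising at constant speed vanishes in finite time. The proof needs no symmetry, no weights and no iteration, and it is the same for every velocity $u = \Lambda^s H\theta$ with $s \in (-1,1)$.
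\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

One-dimensional models, beginning with that of Constantin, Lax, and Majda \cite{CLM}, have long been used to isolate the mechanisms by which a nonlocal velocity can create singularities in a fluid. This paper concerns the model
\begin{equation}
\label{eq:CCF}
\partial_t \theta + u\, \partial_x \theta = 0, \qquad u(x) = H\theta(x) = \frac 1\pi\, p.v. \int_\R \frac{\theta(y)}{y-x} \dd y,
\end{equation}
of C\'ordoba, C\'ordoba, and Fontelos \cite{CCF05}, which is related to the surface quasi-geostrophic equation and to vortex sheets \cite{BLM}. It is the case $s=0$ of the family
\begin{equation}
\label{eq:CCF:s}
\partial_t \theta + u\, \partial_x \theta = 0, \qquad u = \Lambda^s H\theta, \qquad s \in (-1,1),
\end{equation}
where $\Lambda = (-\Delta)^{1/2}$. Explicitly,
\begin{equation}
\label{eq:u}
u(x) = \kappa_s \lim_{R \to \infty} \int_0^R \frac{\theta(x+h) - \theta(x-h)}{h^{1+s}} \dd h,
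\qquad \kappa_s = \frac{\Gamma(1+s)\cos(\pi s/2)}{\pi} > 0.
\end{equation}

We first review the known blowup proofs. The original ones \cite{CCF05,CCF06} rest on weighted inequalities for $H\theta\, \partial_x\theta$, obtained with the Mellin transform. That approach was extended to fractional dissipation in \cite{LR08} and to fractional velocities in \cite{DL}. Kiselev \cite{Kiselev} found a real variable argument for even data which are monotone away from the origin.

Silvestre and Vicol \cite{SV} gave four further proofs. Two of them, by telescoping sums and by barriers, are for even and monotone data. Another derives a Riccati inequality for $\Lambda\theta$ at the maximum of $\theta$. It requires no symmetry, but it differentiates the equation and uses a product identity special to $H$. The remaining one, which they report was also found by Chan and Vasseur, applies De Giorgi's iteration to obtain a decay rate for $\|\theta(t,\cdot)\|_{L^\infty}$. This iteration has since been carried to $\R^n$ \cite{JZ} and to compact manifolds \cite{AM}. Later, Li and Rodrigo \cite{LR20} found short real variable proofs of the weighted inequalities, and hence of blowup, for even data. A recent account of the literature is in \cite{Zhang}.

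Our main result is Theorem~\ref{thm:main}. It states that a classical solution of \eqref{eq:CCF:s} on $[0,T]$ obeys
\[
\sup_\R \theta(T,\cdot) \leq \ell + \left( \frac{C_s \|(\theta_0-\ell)^+\|_{L^1}^{1+s}}{T} \right)^{1/(2+s)}
\qquad \text{for every real } \ell \geq \limsup_{|x| \to \infty} \theta_0(x).
\]
Since transport conserves the supremum, every datum which somewhere exceeds its upper limit at infinity leads to blowup. This contains the four theorems of \cite{SV} (cf.~Remark~\ref{rem:SV}). For $s=0$ the argument consists of the following three steps.
\begin{enumerate}
\item Truncate at a level which rises with speed $k>0$. If $f = (\theta - \ell - kt)^+$ has integral $V(t)$ and is positive on a set of measure $m(t)$, then
\[
-V' = km + \int_\R u\, \partial_x f \dd x.
\]
\item The last integral is at least $V^2/(\pi m^2)$, by integration by parts and the Cauchy--Schwarz inequality (Lemma~\ref{lem:main}).
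\item A wide truncation therefore loses mass to the rising level, and a narrow one loses mass to the drift. Whatever the value of $m$,
\[
-V' \geq km + \frac{V^2}{\pi m^2} \geq \left( \frac{k^2}{\pi} \right)^{1/3} V^{2/3}.
\]
Thus $V$ vanishes by a time of order $k^{-2/3}$, when the level has risen only by $O(k^{1/3})$. For small $k$ the level is then still below $\max \theta_0$, which is a contradiction.
\end{enumerate}

The closest earlier argument is the De Giorgi proof in \cite[Section 5]{SV}, and the observation that the drift dissipates the integral of a truncation is taken from there. Lemma~\ref{lem:main} combines this observation with a standard inequality of Faber--Krahn type; we prove it directly from \eqref{eq:u}. What we add is the moving level. The term $km$ which it produces closes the estimate for a single truncation, so that the sequences of levels and times, the Fourier interpolation inequality, the nonlinear recurrence and the rescaling of \cite{SV} are no longer needed. Related devices are known in other settings. A differential inequality for $\int (v-\lambda)^+$ in the variable $\lambda$ is a classical way to bound a solution $v$ of an elliptic equation \cite[Chapter 2]{LU}. Time-dependent levels are used inside De Giorgi iterations for nonlocal parabolic equations (see \cite{CN} and its references). Step (3) is the usual energy argument for extinction in finite time \cite{ADS}.

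The proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:Prelim} and~\ref{sec:Truncation}, and uses no result from the works above. Section~\ref{sec:Dissipative} is a supplement, in which Lemma~\ref{lem:main} is applied to the equation with dissipation $\Lambda^\gamma$ in the known blowup range $\gamma < (1+s)/2$.

\section{Preliminaries}
\label{sec:Prelim}

We fix the class of solutions and record the two consequences of the transport structure that we need. Throughout, $\theta_0 = \theta(0,\cdot)$.

\begin{definition}
A \emph{classical solution} of \eqref{eq:CCF:s} on $[0,T]$ is a locally Lipschitz function $\theta$ on $[0,T]\times\R$, of class $C^1$ in $x$, such that the limit \eqref{eq:u} exists locally uniformly in $(t,x)$, the velocity obeys $|u(t,x)| \leq K(1+|x|)$ for some $K$, and the equation holds almost everywhere. A solution is \emph{global} if it is classical on $[0,T]$ for every $T>0$.
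\end{definition}

\begin{lemma}
\label{lem:transport}
Let $\theta$ be a classical solution on $[0,T]$. Then $\sup_\R \theta(t,\cdot)$ does not depend on $t$. If the set $\{\theta_0 > \ell\}$ is bounded, then so is the set $\{\theta > \ell\} \subset [0,T]\times\R$.
\end{lemma}

\begin{proof}
The velocity is continuous and grows at most linearly. By Peano's theorem and Gr\"onwall's inequality, each point of $[0,T]\times\R$ lies on a curve $\dot X = u(t,X)$ defined on all of $[0,T]$, and $1+|X(t)| \leq e^{KT}(1+|X(0)|)$. Both claims follow because $\theta$ is constant along these curves, by the chain rule. (If $\theta$ is only Lipschitz in $t$, apply the chain rule to a mollification $\rho_\eps * \theta$ in $x$. The error $u\,(\rho_\eps * \partial_x\theta) - \rho_\eps * (u\,\partial_x\theta)$ is locally bounded uniformly in $\eps$ and tends to zero pointwise.)
\end{proof}

\begin{remark}
The growth condition on $u$ prevents particles from arriving from infinity, which is implicit in the use of the flow in \cite{SV}. It enters only in Lemma~\ref{lem:transport}.

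It is automatic when $\theta$ and $\partial_x\theta$ are bounded. Indeed, the part $h<1$ of \eqref{eq:u} is then bounded. The part $R<h<R'$ is a convolution with a kernel of total variation $4\kappa_s R^{-1-s}$, so its Lipschitz constant in $x$ is at most $4\kappa_s R^{-1-s}\|\theta\|_{L^\infty}$. This also shows that for such $\theta$ the convergence in \eqref{eq:u} need only be checked at $x=0$, where it is trivial for even functions.

The condition can be dropped for solutions, bounded or not, which are even and non-increasing in $|x|$. For these $u\,\partial_x\theta \geq 0$ and $u(t,0)=0$. Hence $\theta$ is non-increasing in time and $\theta(t,0)$ is constant, which gives Lemma~\ref{lem:transport} directly.
\end{remark}

\section{Singularity formation via a moving truncation}
\label{sec:Truncation}

\subsection{A lower bound for the truncated nonlinearity}

Set $c_s = (1+s)\kappa_s$, so that $c_0 = 1/\pi$.

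\begin{lemma}
\label{lem:main}
Let $\theta \in C^1(\R)$, and assume that the limit \eqref{eq:u} exists locally uniformly. Let $\lambda \in \R$ be such that $\{\theta>\lambda\}$ is bounded and has measure $m>0$. Then $f = (\theta-\lambda)^+$ obeys
\[
\int_\R u\, \partial_x f \dd x \geq \frac{c_s}{m^{2+s}} \left( \int_\R f \dd x \right)^2.
\]
\end{lemma}

\begin{proof}
The function $f$ is Lipschitz and has compact support. For $h \geq 0$ let
\begin{align*}
G(h) &= \int_\R \big(\theta(x+h)-\theta(x)\big)\big(f(x+h)-f(x)\big) \dd x \\
&= \int_\R \big(2\theta(x) - \theta(x+h) - \theta(x-h)\big) f(x) \dd x.
\end{align*}
The first expression shows that $G(h) = O(h^2)$ as $h \to 0$. It also shows that $G(h) \geq \int (f(x+h)-f(x))^2 \dd x$, because $z \mapsto (z-\lambda)^+$ is non-decreasing and $1$-Lipschitz. Differentiating the second expression and integrating by parts in $x$ gives $G'(h) = \int (\theta(x+h)-\theta(x-h))\, \partial_x f(x) \dd x$. By \eqref{eq:u} and an integration by parts in $h$,
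\begin{align*}
\int_\R u\,\partial_x f \dd x
= \lim_{R\to\infty} \kappa_s \int_0^R \frac{G'(h)}{h^{1+s}} \dd h
&= \lim_{R\to\infty} \left( \kappa_s \frac{G(R)}{R^{1+s}} + c_s \int_0^R \frac{G(h)}{h^{2+s}} \dd h \right) \\
&\geq \frac{c_s}{m^{2+s}} \int_0^m G(h) \dd h.
\end{align*}
Expanding the square in the lower bound for $G$, and using $f \geq 0$, we find
\[
\int_0^m G \dd h \geq 2m \int_\R f^2 \dd x - 2\int_0^\infty \!\!\int_\R f(x) f(x+h) \dd x \dd h
= 2m \int_\R f^2 \dd x - \left( \int_\R f \dd x\right)^2.
\]
The lemma follows, since $m \int f^2 \geq (\int f)^2$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Decay and blowup}

\begin{theorem}
\label{thm:main}
Let $s \in (-1,1)$, and let $\theta$ be a classical solution of \eqref{eq:CCF:s} on $[0,T]$, with $T>0$. For every real number $\ell \geq \limsup_{|x|\to\infty} \theta_0(x)$ we have
\begin{equation}
\label{eq:decay}
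\sup_\R \theta(T,\cdot) \leq \ell + \left( \frac{C_s \|(\theta_0-\ell)^+\|_{L^1}^{1+s}}{T} \right)^{1/(2+s)},
\qquad C_s = \frac{1}{c_s}\left( \frac{3+s}{1+s} \right)^{3+s}.
\end{equation}
Consequently, there is no global classical solution whose initial datum satisfies
\begin{equation}
\label{eq:data}
\sup_\R \theta_0 > \limsup_{|x|\to\infty} \theta_0(x).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove \eqref{eq:decay} with $\ell+\eps$ in place of $\ell$ for each $\eps>0$, so we may assume that $\{\theta_0>\ell\}$ is bounded. We may also assume that $\sup \theta(T,\cdot) > \ell$. Take any $k$ with $0 < kT < \sup\theta(T,\cdot) - \ell$, and define
\[
f(t,x) = \big(\theta(t,x) - \ell - kt\big)^+, \qquad V(t) = \int_\R f(t,x) \dd x, \qquad m(t) = \big|\{ f(t,\cdot) > 0\}\big|.
\]
By the choice of $k$ we have $V(T)>0$. By Lemma~\ref{lem:transport}, $f$ is a Lipschitz function with compact support in $[0,T]\times\R$. It satisfies $\partial_t f + u\,\partial_x f = -k\, \mathbf 1_{\{f>0\}}$ almost everywhere. Hence $V$ is Lipschitz and, for almost every $t$,
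\begin{equation}
\label{eq:V}
-V' = km + \int_\R u\,\partial_x f \dd x.
\end{equation}
The right side vanishes if $m=0$, and is otherwise positive by Lemma~\ref{lem:main}. Thus $V \geq V(T) > 0$, and so $m>0$, on all of $[0,T]$. Lemma~\ref{lem:main} and the inequality $(a+b)^{3+s} \geq a^{2+s}\, b$, valid for $a,b \geq 0$, now give
\[
-V' \geq km + \frac{c_s V^2}{m^{2+s}} \geq \big( c_s k^{2+s} V^2 \big)^{1/(3+s)}.
\]
With $p = (1+s)/(3+s)$, this reads $-(V^p)' \geq p\, (c_s k^{2+s})^{1/(3+s)}$. Integrating over $[0,T]$ and raising to the power $3+s$, we obtain
\[
V(0)^{1+s} \geq p^{3+s} c_s\, T\, (kT)^{2+s}.
\]
Letting $kT$ increase to $\sup\theta(T,\cdot) - \ell$ proves \eqref{eq:decay}.

If \eqref{eq:data} holds, choose $\ell$ strictly between its two sides. Then $(\theta_0-\ell)^+$ has compact support. Since $\sup\theta(T,\cdot) = \sup\theta_0$ by Lemma~\ref{lem:transport}, the estimate \eqref{eq:decay} becomes
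\[
T \leq \frac{C_s \|(\theta_0-\ell)^+\|_{L^1}^{1+s}}{(\sup \theta_0 - \ell)^{2+s}} < \infty. \qedhere
\]
\end{proof}

\begin{remark}
\label{rem:SV}
The inviscid blowup theorems of \cite{SV}, numbered as in the arXiv version, are the following special cases.
\begin{enumerate}
\item Theorem 3.7 there concerns data which tend to zero at infinity and have a positive maximum. These satisfy \eqref{eq:data}.
\item Theorems 4.3, 4.4 and 6.4 concern even data which are non-increasing in $|x|$, with general $s \in (-1,1)$ in Theorem 4.4. Apart from the constants, which are stationary and must be excluded, these satisfy \eqref{eq:data}. The limit at infinity may be $-\infty$.
\item Theorem 5.4 is the decay estimate for non-negative integrable data. Such a datum tends to zero at infinity as soon as its $C^1$ norm is finite, and \eqref{eq:decay} with $s=\ell=0$ gives the estimate with an explicit constant:
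\[
\|\theta(T,\cdot)\|_{L^\infty} \leq \left( \frac{27\pi \|\theta_0\|_{L^1}}{T} \right)^{1/2}.
\]
For $s \neq 0$ we get the estimate of Remark 5.6 there, in whose final expression the exponents of the norm and of $T$ should be interchanged.
\end{enumerate}
\end{remark}

\begin{remark}
The bounds in \cite{SV} are also meant to hold uniformly for viscous approximations. This is true of \eqref{eq:decay}. Let $\theta$ be a smooth solution of $\partial_t\theta + u\,\partial_x\theta = \eps\,\partial_{xx}\theta$ which tends to zero at infinity uniformly on $[0,T]$. The right side of \eqref{eq:V} gains the term $-\eps\int_{\{f>0\}} \partial_{xx}\theta \dd x$. This term is non-negative, because $\partial_x\theta(t,a) \geq 0 \geq \partial_x\theta(t,b)$ for each component $(a,b)$ of $\{f(t,\cdot)>0\}$. Hence \eqref{eq:decay} holds for every $\eps>0$, with the same constant.
\end{remark}

\section{The fractionally dissipative case}
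\label{sec:Dissipative}

We now consider
\begin{equation}
\label{eq:dissipative}
\partial_t\theta + u\,\partial_x\theta + \Lambda^\gamma\theta = 0, \qquad u = \Lambda^s H\theta, \qquad
\Lambda^\gamma\theta(x) = b_\gamma \int_\R \frac{\theta(x)-\theta(y)}{|x-y|^{1+\gamma}} \dd y,
\end{equation}
where $0<\gamma<1$ and $b_\gamma>0$. The maximum is no longer conserved, so decay does not imply blowup. For large symmetric data we can instead insert Lemma~\ref{lem:main} in the virial scheme of \cite{LR08,DL} and \cite[Theorem 4.7]{SV}. The quantity $\int_0^r (\theta(x)-\theta(r)) \dd x$ used below also appears in the pointwise bound for $H\theta$ in \cite{LR20}.

\begin{theorem}
\label{thm:dissipative}
Let $s \in (-1,1)$ and $0<\gamma<(1+s)/2$. Let $\phi \in C^1(\R)$ be non-negative, even, and non-increasing in $|x|$, with $\phi(1)<\phi(0)$. If $N$ is sufficiently large, then \eqref{eq:dissipative} has no global classical solution, $C^1$ in $(t,x)$, which starts from $\theta_0 = N\phi$ and remains non-negative, even, and non-increasing in $|x|$.
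\end{theorem}

\begin{proof}
Suppose that $\theta$ is such a solution. The positive constants $c$ and $C$ below depend only on $s$ and $\gamma$. For $r>0$ let
\[
A(t,r) = \frac 1r \int_0^r \big(\theta(t,0)-\theta(t,x)\big) \dd x,
\qquad \text{so that} \qquad
r^2\,\partial_r A = \int_0^r \big(\theta(t,x)-\theta(t,r)\big) \dd x.
\]
Since $\partial_t\theta(t,0) = -\Lambda^\gamma\theta(t,0) \leq 0$, we have $0 \leq A \leq M := \theta_0(0)$.

Lemma~\ref{lem:main} with $\lambda = \theta(t,r)$, for which $m \leq 2r$, gives $\int_0^r u\,\partial_x\theta \dd x \geq c\, r^{2-s} (\partial_r A)^2$. (If $m=0$, both sides vanish.) By antisymmetry and monotonicity,
\[
\int_{-r}^r \Lambda^\gamma\theta \dd x = b_\gamma \int_{|x|<r}\int_{|y|>r} \frac{\theta(t,x)-\theta(t,y)}{|x-y|^{1+\gamma}} \dd y \dd x \geq 0.
\]
The equation therefore yields
\begin{equation}
\label{eq:A}
\partial_t A \geq c\, r^{1-s} (\partial_r A)^2 - \Lambda^\gamma\theta(t,0).
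\end{equation}

Let $\delta = (1+s)/2 - \gamma > 0$, and set
\[
F(t) = \int_0^1 r^{\delta-1} A \dd r, \qquad Q(t) = \left( \int_0^1 r^{\delta-s} (\partial_r A)^2 \dd r \right)^{1/2}.
\]
Since $A \to 0$ as $r \to 0$, the Cauchy--Schwarz inequality gives $A \leq C Q\, r^{\gamma+\delta/2}$ for $r \leq 1$. It follows that $F \leq CQ$ and that
\[
\Lambda^\gamma\theta(t,0) = 2b_\gamma \int_0^\infty \frac{\partial_r (rA)}{r^{1+\gamma}} \dd r
= 2b_\gamma(1+\gamma) \int_0^\infty \frac{A}{r^{1+\gamma}} \dd r \leq C(Q+M).
\]
Integrating \eqref{eq:A} against $r^{\delta-1}$ on $(0,1)$ and using Young's inequality, we arrive at
\[
F' \geq cQ^2 - C(Q+M) \geq c'F^2 - C'(1+M),
\]
where $c',C'>0$ again depend only on $s$ and $\gamma$. Both $F(0)$ and $M$ are positive multiples of $N$, so for large $N$ the right side is positive at $t=0$. Then $F$ grows at least linearly for all time, which contradicts $F \leq M/\delta$.
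\end{proof}

\begin{remark}
For $s=0$, which is the dissipative case treated in \cite{SV}, a solution in $C([0,T];H^3)$ inherits the three properties in Theorem~\ref{thm:dissipative} from its datum. We recall the argument (cf.~\cite{Kiselev} and \cite[Lemma 4.6]{SV}). The reflection $\theta(t,-x)$ is also a solution, and the difference $w$ of the two obeys
\[
\frac{d}{dt}\|w\|_{L^2}^2 \leq \big(\|\partial_x u\|_{L^\infty} + 2\|\partial_x\theta\|_{L^\infty}\big)\|w\|_{L^2}^2.
\]
Hence $\theta$ is even. The odd function $\omega = \partial_x\theta$ solves $\partial_t\omega + u\,\partial_x\omega + \omega\,\partial_x u + \Lambda^\gamma\omega = 0$. Let $L > \sup|\partial_x u|$, and suppose that $e^{-Lt}\omega$ has a positive maximum over $[0,T]\times[0,\infty)$. At that point $t>0$, $x>0$, $\partial_t\omega \geq L\omega$ and $\partial_x\omega = 0$. By oddness,
\[
\Lambda^\gamma\omega(x) = b_\gamma \int_0^\infty \left( \frac{\omega(x)-\omega(y)}{|x-y|^{1+\gamma}} + \frac{\omega(x)+\omega(y)}{(x+y)^{1+\gamma}} \right) \dd y
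\geq b_\gamma \int_0^\infty \frac{2\omega(x)}{(x+y)^{1+\gamma}} \dd y > 0.
\]
This contradicts the equation for $\omega$. Thus $\theta$ is non-increasing in $|x|$, and it is non-negative because it tends to zero at infinity.
\end{remark}

\end{document}
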